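\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\head}[1]{\vspace{4mm}\noindent\textsc{#1}}

\title{How the Jordan algebra arises from quadratic regression:\\ a direct proof of the Letac--Weso{\l}owski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be independent irreducible random vectors. Suppose that $\E(X|X+Y)=a(X+Y)$ and that $\E(q(X)|X+Y)=b_iq(X+Y)$ on each summand $\Q_i$ of a decomposition of the space of quadratic forms, the $b_i$ being distinct. Letac and Weso{\l}owski proved that there are then exactly two summands, and that $X$ and $Y$ are Wishart on a simple Euclidean Jordan algebra. We give a short proof which assumes nothing about Wishart distributions or variance functions. The Jordan identity is read from three coefficients of one polynomial identity, and the two summands from the trace of the quadratic map.
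\end{abstract}

\section{Introduction}
Consider a random symmetric matrix $X$ with Laplace transform $\det(I+\theta\sigma)^{-p}$. If its mean is $m$, its covariance operator is $h\mapsto mhm/p$. For $m=I+tx$ we have
\[
mhm=h+t(xh+hx)+t^2xhx,
\]
so the Jordan product $\frac12(xh+hx)$ is visible in the way the covariance varies with the mean. Now let $Y$ be an independent matrix of the same kind, with parameters $p'$ and $\sigma$. Then $\E(X|X+Y)$ is a multiple of $X+Y$, and $\E(q(X)|X+Y)$ is a multiple of $q(X+Y)$ whenever $q$ lies in one of two complementary spaces of quadratic forms (Letac and Massam (1998)).

Letac and Weso{\l}owski (2011) proved a converse on a vector space with no given algebraic structure. It is Theorem 3.1 below. Their proof, the only one known to me, shows that the covariance is a homogeneous quadratic function of the mean, and then appeals to three substantial results:
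\begin{enumerate}
\item the classification of Casalis (1991), which supplies the Jordan algebra, the Laplace transform and, through Gindikin's theorem, the possible shape parameters;
\item the regression formulas of Letac and Massam (1998);
\item a decomposition of the space of quadratic forms, which rests on a lemma of Casalis and Letac (1996) and a proposition of Letac and Massam (1998).
\end{enumerate}

The purpose of this note is to prove the whole theorem without these results. Apart from calculus and the uniqueness of Laplace transforms, we use only the textbook facts (J1)--(J3) of Section 3, and only after the algebra has been constructed. The proof follows a single operator $T$, whose eigenspaces are the given spaces $\Q_i$. This operator defines the product, and the product in turn determines the eigenvalues of $T$. No conditional expectation of a Wishart variable is computed, and no density, gamma function of a cone or list of simple algebras is needed. Section 5 obtains the dimensions of the two eigenspaces in a few lines.

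\section{Some history of the method}
\textsc{Regression and differential equations.} Turning a regression condition into a differential equation for a transform is the method of Laha and Lukacs (1960). Step 1 below is this computation, as in Letac and Weso{\l}owski (2011).

\head{Jordan algebras as integrability conditions.} The symmetry condition (\ref{sym}) is classical in the theory of variance functions (see Letac (1989)), and the discovery that a homogeneous quadratic variance function carries a Jordan algebra is due to Casalis (1991). Steps 2 and 3 reprove her result. I have not had access to the text of her note, and I claim no priority over it for the definition of the product. Hildebrand (2013) obtains the Jordan identity as the integrability condition of a fourth order equation for a Hessian potential. Catrina, Derdzinski and Stan (2026) obtain it from a first order equation for a Laplace transform. They use the remark which also ends Step 2: two symmetric operators commute if their product is symmetric.

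\head{The two spaces of quadratic forms.} Up to a scalar and a transposition, $T$ turns out to be the operator $\Psi$ of Casalis and Letac (1996). Identity (\ref{trace}) is equivalent to Proposition 3.1 of Letac and Massam (1998). Here the existence of the operator comes with the hypotheses, and the identity is obtained by adding up eigenvalues.

\head{The shape parameter.} The restriction on $p$ is due to Gindikin (1975). Shanbhag (1988) and Casalis and Letac (1994) derived it by integrating polynomials which are nonnegative on the cone; see the appendix of Sokal (2009). Step 5 uses their idea, but replaces the Cayley identity, on which Sokal's account relies, by an induction based on $T$.

\section{Main result}
Let $V$ be a real vector space of finite dimension $n>1$, and let $\Q$ be the space of quadratic forms on $V$. A random variable in $V$ is \emph{irreducible} if there is no decomposition $V=V_1\oplus V_2$ into nonzero subspaces for which its two components are independent.

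A \emph{Euclidean Jordan algebra} is a Euclidean space with a commutative bilinear product and a unit $e$, such that each operator $L(x):y\mapsto xy$ is symmetric and commutes with $L(x^2)$. Its quadratic map is $\PP(x)=2L(x)^2-L(x^2)$. It is \emph{simple} if it has no nontrivial ideal. We write $\Tr$ for the trace of an operator and $\tr$ for the trace in the algebra. The following facts are in Faraut and Kor\'anyi (1994).

\begin{itemize}
\item[(J1)] (Theorems III.1.2 and III.2.1.) Let $r$ be the rank. Every $x$ can be written $\sum_{i=1}^r x_ic_i$, where the $x_i$ are real and the $c_i$ are primitive idempotents with sum $e$ and $c_ic_j=0$ for $i\ne j$. The function $\tr x=\sum x_i$ is linear and $\det x=\prod x_i$ is a polynomial. The conditions $x_i>0$ define an open cone $\Omega$. Its closure $\overline\Omega$ is the set of squares and is self-dual for $\tr(xy)$.
\item[(J2)] (Proposition II.3.3.) We have $\PP(\PP(y)x)=\PP(y)\PP(x)\PP(y)$. The differential of $x\mapsto x^{-1}$ is $-\PP(x^{-1})$.
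\item[(J3)] (Sections III.4 and IV.2.) Suppose that the algebra is simple. Then the scalar product is a positive multiple of $\tr(xy)$, and the differential of $\log\det$ at $x\in\Omega$ is $h\mapsto\tr(x^{-1}h)$. The eigenvalues of $\PP(x)$ are the $x_i^2$, each counted once, and the $x_ix_j$ with $i<j$, each counted $d$ times. Here $d\ge1$ is the Peirce constant.
\end{itemize}

For a simple algebra put $d'=d/2$ and
\[
\Lambda_V=\{d',2d',\ldots,(r-1)d'\}\cup((r-1)d',\infty).
\]
For $\sigma\in\Omega$, the Wishart distribution $\gamma_{p,\sigma}$ is the law on $\overline\Omega$ such that
\[
\int e^{-\tr(\theta x)}\gamma_{p,\sigma}(dx)=\left(\frac{\det(\sigma^{-1}+\theta)}{\det\sigma^{-1}}\right)^{-p},\qquad\theta\in\Omega.
\]
The right side is customarily written $\det(e+\theta\sigma)^{-p}$.

\vspace{4mm}\noindent\textbf{Theorem 3.1} (Letac and Weso{\l}owski). Let $\Q=\Q_1\oplus\cdots\oplus\Q_k$, with $k\ge2$ nonzero summands. Let $X$ and $Y$ be independent and irreducible in $V$, with Laplace transforms finite on a nonempty open set $\Theta\subset V^*$. Suppose that, for a real $a$ and distinct reals $b_1,\ldots,b_k$,
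\begin{equation}\label{hyp}
\E(X|X+Y)=a(X+Y),\qquad \E(q(X)|X+Y)=b_i\,q(X+Y)\quad(q\in\Q_i).
\end{equation}
Then $0<a<1$ and $k=2$, and $V$ carries a simple Euclidean Jordan algebra for which $X\sim\gamma_{p,\sigma}$ and $Y\sim\gamma_{p',\sigma}$, with $\sigma\in\Omega$ and $p,p'\in\Lambda_V$. Up to an exchange of the indices, $\Q_1$ and $\Q_2$ are spanned respectively by the forms
\[
q_1^s(x)=d'\tr^2(xs)+\tr((\PP(x)s)s),\qquad q_2^s(x)=\tr^2(xs)-\tr((\PP(x)s)s)
\]
with $s\in V$, and
\begin{equation}\label{abb}
a=\frac{p}{p+p'},\qquad b_1=a\,\frac{p+1}{p+p'+1},\qquad b_2=a\,\frac{p-d'}{p+p'-d'}.
\end{equation}

\vspace{4mm}\noindent\textbf{Proof.} \textsc{Step 1: the operator $T$.} Put $S=X+Y$, and let $\kappa$ and $\kappa_Y$ be the logarithms of the Laplace transforms of $X$ and $Y$. For $\theta\in\Theta$, let $\E_\theta$ be the expectation for the probability with density proportional to $e^{\<\theta,S\>}$. Under $\E_\theta$ the variables $X$ and $Y$ remain independent, $X$ has mean $\kappa'(\theta)$ and covariance $\kappa''(\theta)$, and similarly for $Y$.

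A constant is independent of everything, so an irreducible variable is not concentrated on an affine hyperplane. Hence $\kappa''$ and $\kappa_Y''$ are positive definite and $\kappa'(\Theta)$ is open. Fix $\theta_0\in\Theta$. Give $V$ the scalar product $\<\cdot,\cdot\>$ for which $\kappa''(\theta_0)=I$, and identify $V^*$ with $V$. Write each $q\in\Q$ as $q(x)=\<f_qx,x\>$ with $f_q$ symmetric.

Since the density is a function of $S$, (\ref{hyp}) gives $\E_\theta X=a\E_\theta S$ and $\E_\theta q(X)=b_i\E_\theta q(S)$. The first equality reads $(1-a)\kappa'=a\kappa_Y'$. Differentiating it shows that $0<a<1$, and that $S$ has mean $\kappa'/a$ and covariance $\kappa''/a$. The expectation of $q$ is $q(\text{mean})+\Tr(f_q\,\text{covariance})$, so the second equality reads
\begin{equation}\label{reg}
a(a-b_i)\Tr(f_q\kappa'')=(b_i-a^2)\,q(\kappa'),\qquad q\in\Q_i.
\end{equation}
If $b_i=a$, every $q\in\Q_i$ would vanish on the open set $\kappa'(\Theta)$, which is impossible. We can therefore set
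\begin{equation}\label{lam}
\lambda_i=\frac{b_i-a^2}{a(a-b_i)},\qquad\text{so that}\qquad 1+a\lambda_i\neq0,\quad b_i=a^2\,\frac{1+\lambda_i}{1+a\lambda_i}.
\end{equation}
In particular the $\lambda_i$ are distinct. Let $T$ be the endomorphism of $\Q$ which multiplies by $\lambda_i$ on $\Q_i$. For $x\in V$, define a symmetric operator $P(x)$ by
\begin{equation}\label{T}
\Tr(f_qP(x))=(Tq)(x)\quad\text{for all }q\in\Q.
\end{equation}
The map $P$ is homogeneous quadratic, and (\ref{reg}) becomes
\begin{equation}\label{var}
\kappa''=P(\kappa').
\end{equation}

\head{Step 2: the Jordan algebra.} Let $P(x,y)$ be the symmetric bilinear map with $P(x,x)=P(x)$. By (\ref{var}), the second derivative of $m=\kappa'$ in the directions $u$ and $v$ is $2P(m,P(m)u)v$. It is symmetric in $u$ and $v$, so
\begin{equation}\label{sym}
P(m,P(m)u)\,v=P(m,P(m)v)\,u.
\end{equation}
This polynomial identity holds for $m$ in an open set, hence for all $m\in V$. Define
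\[
e=\kappa'(\theta_0),\qquad L(x)=P(e,x),\qquad xy=L(x)y.
\]
Each $L(x)$ is symmetric and $L(e)=P(e)=I$. For $m=e$, (\ref{sym}) says that $uv=vu$. For $m=e+tx$ and $v=e$, it says that
\[
P\big(e+tx,\;u+2t\,xu+t^2P(x)u\big)\,e=P\big(e+tx,\;e+2tx+t^2P(x)e\big)\,u.
\]
Compare the coefficients of $t$, $t^2$ and $t^3$, using the first comparison to simplify the other two:
\[
\begin{array}{lll}
t: & P(x,u)e+2xu=3xu, & \text{so } P(x,u)e=xu\text{ for all }x,u;\\[1mm]
t^2: & 2x(xu)+P(x)u=2P(x)u+x^2u, & \text{so } P(x)=2L(x)^2-L(x^2);\\[1mm]
t^3: & x(P(x)u)=P(x,x^2)u, & \text{so } L(x)P(x)\text{ is symmetric.}
\end{array}
\]
By the third line, $L(x)$ commutes with $P(x)$. By the second, it then commutes with $L(x^2)$. Thus $V$ is a Euclidean Jordan algebra, and $P=\PP$.

\head{Step 3: the laws of $X$ and $Y$.} Let $y=\sum y_ic_i$ be small. The functions $\kappa'(\theta_0+ty)$ and $\sum(1-ty_i)^{-1}c_i$ of $t\in[0,1]$ both solve $\dot m=P(m)y$ with $m(0)=e$. Hence
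\begin{equation}\label{inv}
\kappa'(\theta_0+y)=(e-y)^{-1}.
\end{equation}

Suppose that $V_1$ is a nontrivial ideal. Then $V_2=V_1^\perp$ is also an ideal, and inverses are computed separately in $V_1$ and $V_2$. By (\ref{inv}), $\kappa$ is near $\theta_0$ a sum of a function on $V_1$ and a function on $V_2$. So the two components of $X$ are independent under $\E_{\theta_0}$. Since $e^{-\<\theta_0,x\>}$ factorizes, they are also independent under $\E$, which is excluded. Thus $V$ is simple, and $\<x,y\>=p\tr(xy)$ for some $p>0$.

Integrating (\ref{inv}) now gives, for small $y$,
\begin{equation}\label{lap}
\E_{\theta_0}e^{\<y,X\>}=\det(e-y)^{-p}=\prod_{i=1}^r(1-y_i)^{-p}.
\end{equation}
Apply this to the small multiples of an arbitrary $y$. It shows that under $\E_{\theta_0}$ the variable $\<y,X\>$ is distributed as $\sum y_iG_i$, where the $G_i$ are independent gamma variables of shape $p$ and scale $1$. This has two consequences. First, $\<y,X\>\ge0$ almost surely for each $y\in\overline\Omega$, so $X\in\overline\Omega$ almost surely by self-duality. Second, (\ref{lap}) holds whenever $e-y\in\Omega$, and its left side is infinite otherwise.

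That left side is finite at $y=-\theta_0$, so $w=e+\theta_0\in\Omega$. Dividing (\ref{lap}) at $y=-\theta_0-\theta/p$ by (\ref{lap}) at $y=-\theta_0$, we get
\[
\E e^{-\tr(\theta X)}=\left(\frac{\det(pw+\theta)}{\det(pw)}\right)^{-p},\qquad\theta\in\Omega.
\]
Thus $X\sim\gamma_{p,\sigma}$ with $\sigma=(pw)^{-1}$. Define $p'>0$ by $a=p/(p+p')$. Then $\kappa_Y'=(p'/p)\kappa'$, so (\ref{lap}) holds for $Y$ with the exponent $-p'$. The same argument gives $Y\sim\gamma_{p',\sigma}$.

\head{Step 4: the eigenspaces of $T$.} Put
\[
\alpha_s(x)=\tr^2(xs),\qquad \beta_s(x)=\tr((P(x)s)s)=2\tr((xs)^2)-\tr(x^2s^2).
\]
Note that $\beta_s(x)=\beta_x(s)$. Adding the eigenvalues listed in (J3) gives
\[
\Tr P(z)=d'\tr^2z+(1-d')\tr(z^2).
\]
Take $z=P(y)x$ and $s=y^2=P(y)e$. By (J2) we have $P(y)^2=P(s)$ and $\Tr P(z)=\Tr(P(s)P(x))$. Since $P(y)$ is symmetric, $\tr z=\tr(xs)$ and $\tr(z^2)=\beta_x(s)$. Therefore
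\begin{equation}\label{trace}
\Tr(P(s)P(x))=d'\alpha_s(x)+(1-d')\beta_s(x)
\end{equation}
for $s\in\Omega$, and hence for all $s$, both sides being polynomials.

Now $\alpha_s(x)=p^{-2}\<s,x\>^2$ and $\beta_s(x)=p^{-1}\<P(s)x,x\>$. So (\ref{T}) and (\ref{trace}) give
\[
pT\alpha_s=\beta_s,\qquad pT\beta_s=d'\alpha_s+(1-d')\beta_s.
\]
For $q_1^s=d'\alpha_s+\beta_s$ and $q_2^s=\alpha_s-\beta_s$, this means
\[
Tq_1^s=\frac1p\,q_1^s,\qquad Tq_2^s=-\frac{d'}p\,q_2^s.
\]
These eigenvectors span $\Q$, because $q_1^s+q_2^s=(1+d')\alpha_s$ and the squares of linear forms span $\Q$. Hence $T$ has no other eigenvalue, and each of the two families spans an eigenspace. But the eigenspaces of $T$ are $\Q_1,\ldots,\Q_k$. Thus $k=2$ and, after renumbering, $\Q_i$ is spanned by the $q_i^s$, with $\lambda_1=1/p$ and $\lambda_2=-d'/p$. Substitution in (\ref{lam}) gives (\ref{abb}).

\head{Step 5: the shape parameters.} It remains to show that $p,p'\in\Lambda_V$. This is Gindikin's theorem, but it also follows quickly from Step 4. Let $\mathcal H_j$ be the space of homogeneous polynomials $F$ of degree $j$ whose Hessian form at every point belongs to $\Q_2$. Directional derivatives map $\mathcal H_j$ into $\mathcal H_{j-1}$. Writing $m=\kappa'(\theta)$, we claim that
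\begin{equation}\label{mom}
\E_\theta F(X)=C_jF(m)\quad(F\in\mathcal H_j),\qquad\text{where } C_j=\prod_{i=0}^{j-1}(1+i\lambda_2).
\end{equation}
This is trivial for $j=0$. For $j\geq1$, the induction hypothesis gives $\E_\theta F'(X)=C_{j-1}F'(m)$. Take the divergence in $\theta$ and use (\ref{reg}):
\[
\E_\theta\<F'(X),X-m\>=C_{j-1}\Tr(F''(m)\kappa'')=C_{j-1}\lambda_2\<F''(m)m,m\>.
\]
By Euler's identity the left side is $j\E_\theta F(X)-jC_{j-1}F(m)$, and the right side is $j(j-1)C_{j-1}\lambda_2F(m)$. This proves (\ref{mom}).

By (J2) and (J3), the Hessian form of $\det$ at $z\in\Omega$ is $(\det z)\,q_2^{s}$ with $s=z^{-1}$. Since the Hessian is polynomial in $z$, it follows that $\det\in\mathcal H_r$. Differentiating $r-j$ times in the direction $e$, we see that the $j$th elementary symmetric function of $x_1,\ldots,x_r$ belongs to $\mathcal H_j$. This function is nonnegative on $\overline\Omega$ and positive at $e$. So (\ref{mom}) at $\theta_0$ gives $C_j\ge0$, that is,
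\[
p(p-d')\cdots(p-(j-1)d')\ge0,\qquad 1\le j\le r.
\]
This excludes $(j-2)d'<p<(j-1)d'$ for $2\le j\le r$, so $p\in\Lambda_V$. Finally, $\kappa_Y'=(p'/p)\kappa'$ gives $\Tr(f_q\kappa_Y'')=-(d'/p')\,q(\kappa_Y')$ for $q\in\Q_2$. The same argument therefore applies to $Y$ and shows that $p'\in\Lambda_V$. \hfill$\square$

\section{Comments}
\begin{enumerate}
\item Singular Wishart distributions need no separate treatment, since we never ask that $X$, $Y$ or $X+Y$ be invertible. Nor do we assume that $0\in\Theta$.

\item The hypothesis $k\ge2$ is superfluous. Indeed $n>1$ forces $r\ge2$, so $q_1^e(e)=d'r^2+r$ and $q_2^e(e)=r^2-r$ are both nonzero, and both eigenvalues of $T$ occur.

\item Square integrability of $X$ and $Y$ can replace the hypothesis on Laplace transforms. Take $\theta_0=0$ and let $\theta$ run over small purely imaginary vectors. Then $\kappa$ and $\kappa_Y$ are logarithms of characteristic functions and are of class $C^2$. The computation of Step 1 still gives $0<a<1$ and (\ref{reg}). The case $b_i=a$ is still excluded: since $\kappa'(\mathrm{i}ty)=e+\mathrm{i}ty+o(t)$, the identity $q(\kappa')=0$ gives in turn $q(e)=0$, $f_qe=0$ and $q(y)=0$ for all $y$. So (\ref{var}) holds, and $m(t)=\kappa'(\mathrm{i}ty)$ solves the polynomial equation $\dot m=\mathrm{i}P(m)y$. Hence the characteristic function of each $\<y,X\>$ is analytic at $0$, and so is that of each $\<y,Y\>$. The Laplace transforms of $X$ and $Y$ are then finite near $0$, and Theorem 3.1 applies.
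\end{enumerate}

\section{The spaces $\Q_1$ and $\Q_2$: the trace of $T$}
Letac and Weso{\l}owski also compute the dimensions of $\Q_1$ and $\Q_2$ (their Theorem 5.2), by finding the trace of $\Psi$ through eight cases in a Peirce basis. This is not needed for Theorem 3.1, but the trace can be found without distinguishing cases.

\vspace{4mm}\noindent\textbf{Proposition 5.1.} Let $V$ be a simple Euclidean Jordan algebra of dimension $n>1$, and let $\Q_i$ be the span of the $q_i^s$. Then
\[
\frac{n(n+1)}2-\dim\Q_1=\dim\Q_2=\frac1{1+d'}\left(\frac{n(n+1)}2-\frac{n^2}r\right).
\]

\noindent\textbf{Proof.} Take $\<x,y\>=\tr(xy)$ and define $T$ by (\ref{T}) with $P=\PP$. The computation of Step 4, with $p=1$, shows that $\Q=\Q_1\oplus\Q_2$ and that $T$ has trace $\dim\Q_1-d'\dim\Q_2$. It is enough to show that this trace is $n^2/r$.

The transpose of $T$ is the restriction to symmetric operators of the map $x\otimes y\mapsto P(x,y)$. This map takes symmetric values, so it has the same trace as its restriction. Polarizing the definition of $\PP$ gives $P(x,y)y=xy^2$. Hence, for an orthonormal basis $(e_i)$ of $V$, the trace of $T$ is
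\[
\sum_{i,j}\<P(e_i,e_j)e_j,e_i\>=\sum_{i,j}\<e_i^2,e_j^2\>=\<c,c\>,\qquad c=\sum_ie_i^2.
\]
Now $\<c,x\>=\Tr L(x)=\frac nr\tr x$ (Faraut and Kor\'anyi (1994), Proposition III.4.2). Thus $c=\frac nre$ and $\<c,c\>=n^2/r$. \hfill$\square$

\section{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{3mm}

\textsc{Casalis, M.} (1991) `Les familles exponentielles \`a variance quadratique homog\`ene sont des lois de Wishart sur un c\^one sym\'etrique.' \textit{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{312}, 537--540.

\textsc{Casalis, M. and Letac, G.} (1994) `Characterization of the Jorgensen set in generalized linear models.' \textit{Test} \textbf{3}, 145--162.

\textsc{Casalis, M. and Letac, G.} (1996) `The Lukacs--Olkin--Rubin characterization of Wishart distributions on symmetric cones.' \textit{Ann. Statist.} \textbf{24}, 763--786.

\textsc{Catrina, F., Derdzinski, A. and Stan, A. I.} (2026) `Explicit descriptions of all 1-Meixner random vectors.' arXiv:2610.15226.

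\textsc{Faraut, J. and Kor\'anyi, A.} (1994) \textit{Analysis on Symmetric Cones.} Oxford University Press.

\textsc{Gindikin, S. G.} (1975) `Invariant generalized functions in homogeneous domains.' \textit{Funct. Anal. Appl.} \textbf{9}, 50--52.

\textsc{Hildebrand, R.} (2013) `Hessian potentials with parallel derivatives.' arXiv:1303.7366.

\textsc{Laha, R. G. and Lukacs, E.} (1960) `On a problem connected with quadratic regression.' \textit{Biometrika} \textbf{47}, 335--343.

\textsc{Letac, G.} (1989) `Le probl\`eme de la classification des familles exponentielles naturelles de $\mathbb{R}^d$ ayant une fonction variance quadratique.' \textit{Lecture Notes in Math.} \textbf{1379}, Springer, 192--216.

\textsc{Letac, G. and Massam, H.} (1998) `Quadratic and inverse regressions for Wishart distributions.' \textit{Ann. Statist.} \textbf{26}, 573--595.

\textsc{Letac, G. and Weso{\l}owski, J.} (2011) `Why Jordan algebras are natural in statistics: quadratic regression implies Wishart distributions.' \textit{Bull. Soc. Math. France} \textbf{139}, 129--144; arXiv:1004.3148.

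\textsc{Shanbhag, D. N.} (1988) `The Davidson--Kendall problem and related results on the structure of the Wishart distribution.' \textit{Austral. J. Statist.} \textbf{30A}, 272--280.

\textsc{Sokal, A. D.} (2009) `When is a Riesz distribution a complex measure?' arXiv:0906.3027.

\end{document}
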